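\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\dl}{\delta}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ls}{\lesssim}
\newcommand{\bT}{\mathbb T}
\newcommand{\bR}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[A short proof of the vanishing viscosity limit in a strip]
{A short proof of the vanishing viscosity limit for steady flows in a horizontally periodic strip}
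\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fei, Pan and Zhao studied the steady Navier--Stokes equations with viscosity $\e^2$ in a periodic strip, with one wall at rest and the other sliding at a nearly constant speed. They found a solution that is uniformly within $O(\e)$ of a Couette flow plus a Prandtl layer, using a three-region expansion with remainder $O(\e^9)$. We give a short, self-contained proof of their theorem. It uses only the leading Prandtl profile and explicit corrections to it. No linearized Prandtl equation is solved, and no boundary layer equation is needed at the wall at rest. The proof rests on two facts: the Orr--Sommerfeld operator of the Couette flow is coercive in the weight $y^{-1/2}$, and the sharp bound for the mean flow follows by duality once the solution has been constructed.
\end{abstract}

\maketitle

\section{Introduction}

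Let $\Omega=\bT\times(0,1)$ with $\bT=\bR/2\pi\mathbb Z$. This paper concerns the boundary value problem
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&U^\e\cdot\na U^\e+\na p^\e-\e^2\Delta U^\e=0,\qquad \dv U^\e=0\qquad\text{in }\Omega,\\
&U^\e|_{y=1}=(\alpha+\dl f(x),0),\qquad U^\e|_{y=0}=(0,0),
\end{aligned}
\right.
\end{equation}
for a velocity $U^\e=(u^\e,v^\e)$ and a pressure $p^\e$, both periodic in $x$. The constant $\alpha>0$ and the function $f\in C^\infty(\bT)$ are fixed, and $\dl>0$ is small.

Every shear flow solves the Euler equations obtained by setting $\e=0$. The one selected by the Prandtl--Batchelor theory is the Couette flow $(Ay,0)$, with slope given by the Batchelor--Wood formula
\begin{equation}\label{Adef}
A=\Big(\frac1{2\pi}\int_0^{2\pi}(\alpha+\dl f(x))^2\,dx\Big)^{1/2}.
\end{equation}
Its mismatch with the upper wall is corrected, in the variable $\zeta=(y-1)/\e\le0$, by the solution of the Prandtl system on $\bT\times(-\infty,0]$:
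\begin{equation}\label{prandtl}
\left\{
\begin{aligned}
&(A+u_p)\p_xu_p+\big(v_p-v_p(x,0)\big)\p_\zeta u_p-\p_\zeta^2u_p=0,\qquad \p_xu_p+\p_\zeta v_p=0,\\
&u_p|_{\zeta=0}=\alpha+\dl f-A,\qquad (u_p,v_p)\to0\quad\text{as }\zeta\to-\infty .
\end{aligned}
\right.
\end{equation}
We construct this solution in Proposition \ref{propprandtl} and show in the Appendix that it is unique. Our purpose is to give a short proof of the following theorem of Fei, Pan and Zhao \cite[Theorem 1.1]{FPZ}.

\begin{theorem}\label{thmain}
There are $\dl_0>0$ and $C>0$, depending only on $\alpha$ and $f$, with the following property. For all $\e\in(0,1/8]$ and $\dl\in(0,\dl_0]$, problem \eqref{ns} has a smooth solution such that
\[
\Big\|u^\e-Ay-u_p\Big(x,\frac{y-1}{\e}\Big)\Big\|_{L^\infty(\Omega)}+\|v^\e\|_{L^\infty(\Omega)}\le C\dl\e .
\]
\end{theorem}

\begin{remark}
The bound stated in \cite{FPZ} is $C\e$; the extra factor $\dl$ comes out of the proof. The formula for $A^2$ in the introduction of \cite{FPZ} has the cross term $\frac{\alpha\dl}{2\pi}\int f$, which is a misprint for $\frac{\alpha\dl}{\pi}\int f$. The Batchelor--Wood lemma of that paper agrees with \eqref{Adef}, and \eqref{bw} below shows that this value is forced.
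\end{remark}

\begin{remark}
The proof is simpler than that of \cite{FPZ} in three respects.
\begin{itemize}
\item \textbf{No hierarchy of correctors.} The expansion of \cite{FPZ} has about twenty orders in each of three regions. Here the only profile equation to be solved is \eqref{prandtl}.
\item \textbf{No lower boundary layer problem.} At $y=0$ we simply cut off the stream function.
\item \textbf{One linear estimate.} A single application of the Lax--Milgram lemma at the exact Couette flow replaces the positivity, weighted energy and second order estimates around the approximate solution. It also gives linear solvability.
\end{itemize}
\end{remark}

The selection of constant vorticity in regions of closed streamlines goes back to Prandtl \cite{Pr} and Batchelor \cite{Ba}, and formula \eqref{Adef} to Batchelor and Wood \cite{Ba,Wo}; see Gui--Xie--Xu \cite{GXX} for a recent selection theorem. Periodic Prandtl layers were studied by Kim \cite{Kim}, Fei--Gao--Lin--Tao \cite{FGLT1} and Drivas--Iyer--Nguyen \cite{DIN}. Steady Prandtl expansions were justified by Guo--Nguyen \cite{GN} over a moving plate and by Guo--Iyer \cite{GI} over a plate at rest. G\'erard-Varet--Maekawa \cite{GM} and Chen--Wu--Zhang \cite{CWZ} treated forced periodic flows near shear layers through the Orr--Sommerfeld equation.

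The works closest to ours, besides \cite{FPZ}, are those of Fei--Gao--Lin--Tao on the disk and the annulus \cite{FGLT1,FGLT2}. They combine a high order expansion with a stability estimate that loses powers of $\e$. The same scheme has since been applied to an expanding annulus by Pan--Zhao--Zhao \cite{PZZ} (with remainder of order $\e^{16}$), to Poiseuille flow by Jia--Song--Tao \cite{JST}, and to counter-moving walls by Jia--Tao \cite{JT} (with remainder of order $\e^8$). Those problems have further difficulties that we do not address. We know of no earlier proof of Theorem \ref{thmain} that avoids a high order expansion.

We now describe the three steps of the proof and the ideas they borrow.

\smallskip
{\bf\noindent The approximate solution.}
We add to the Couette flow the Prandtl layer and the potential flow $\e\na^\perp h$ that it induces, and we cut off the perturbation at height $\e^{2/3}$. These two terms and this length scale are taken from \cite{FPZ}. The remainder is as large as $\e$ in the upper layer.

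\smallskip
{\bf\noindent A coercive estimate and existence.}
We test the Orr--Sommerfeld equation with $y^{-1/2}$ times the stream function. The transport term then carries the weight $y^{1/2}$ and the viscous term the weight $\e^2y^{-1/2}$. The product of these weights is constant. As a result, layers of width $\e$ at the top and $\e^{2/3}$ at the bottom, both of amplitude $\e$, have the same norm $\e^{3/2}$. The remainder has size $\dl\e^{3/2}$ and the quadratic term loses $\e^{-3/2}$, so the iteration converges for small $\dl$.

The positivity of the transport term, the separate treatment of the zero frequency, and the use of Hardy's inequality to absorb the layer come from \cite{GN,FGLT1,FPZ}. Adding the real and imaginary parts of a form to make it coercive is Kaplan's device for parabolic equations \cite{Ka}. Treating power weights by the Mellin transform is classical \cite{Ko}.

\smallskip
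{\bf\noindent The mean flow.}
The previous step bounds the nonzero frequencies of the error by $C\dl\e$, but its mean only by $C\dl\e^{1/2}$. To improve this we test the mean momentum equation with a regularized Green function. The one troublesome term is the Reynolds stress between the error and $\e\na^\perp h$. Since $h$ is harmonic, this term sees only the vorticity of the error, and the vorticity equation shows that it is small enough. This is a quantitative form of the cancellation behind the Prandtl--Batchelor theory, which is used in \cite{FPZ} at the level of the Euler correctors. Related test functions, adapted to the streamlines, appear in the compactness argument of \cite{JT}.

\smallskip
{\bf\noindent Notation.}
We always assume $\e\le1/8$, $\dl\le1$ and $\dl\|f\|_{L^\infty}\le\alpha/2$, so that $\alpha/2\le A\le3\alpha/2$. Constants in $\ls$ depend only on $\alpha$ and $f$. We set $e_1=(1,0)$, $\na^\perp=(\p_y,-\p_x)$, $\curl F=\p_yF_1-\p_xF_2$ and
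\[
\rho(y)=y^{3/4}(1-y).
\]
For $g=\sum_k\hat g_k(y)e^{ikx}$, let $\av g=\hat g_0$ be its mean and $\tilde g=g-\av g$. All norms include one horizontal derivative:
\[
[g](y)=\Big(\sum_k(1+k^2)|\hat g_k(y)|^2\Big)^{1/2},\qquad \|g\|_q=\big\|[g]\big\|_{L^q(0,1)} .
\]
For functions of $y$ alone, $\|\cdot\|_q$ is the usual $L^q$ norm. We use without comment the inequalities
\[
\sup_x|g|\ls[g],\qquad [g_1g_2]\ls[g_1][g_2],\qquad |\av g|\le[g],\qquad[\tilde g]\le[g_x].
\]

Section \ref{sec2} lists the properties of the approximate solution and proves the linear estimate. Section \ref{sec3} solves the error equation and proves Theorem \ref{thmain}. The approximate solution is built in Section \ref{sec4}, which does not depend on the results of the other sections.

\section{Linear stability estimate for the error equation}\label{sec2}

Let $X$ be the Banach space of real divergence-free fields $U=(u,v)\in H_0^1(\Omega)$ for which
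\[
\|U\|_X=\|y^{1/4}U_x\|_2+\e\|y^{-1/4}\na U\|_2
\]
is finite. Every $U\in X$ has $\av v=0$. Let $Y$ be the space of real fields $F=(F_1,F_2)$ for which
\[
\|F\|_Y=\|y^{-3/4}F\|_2+\e^{-1}\inf\big\{\|y^{-1/4}G\|_2:\ G=G(y),\ G'=\av{F_1}\big\}
\]
is finite. The next lemma, proved in Section \ref{sec4}, contains everything we use about the approximate solution.

\begin{lemma}\label{lemapp}
For small $\dl$ there are $w,h\in C^3(\overline\Omega)$ and $p^a\in C^2(\overline\Omega)$ with the following properties. Put
\[
W=\na^\perp w,\qquad U^a=Aye_1+W,\qquad R=U^a\cdot\na U^a+\na p^a-\e^2\Delta U^a .
\]
Then $U^a$ satisfies the boundary conditions in \eqref{ns}, and
\begin{gather}
[W_1]\ls\dl y,\qquad [W_2]\ls\dl\e y,\qquad [W_1]+[W_x]+\e[W_y]\ls\frac{\dl\e}{1-y},\label{W1}\\
\|W_1-u_p\|_\infty+\|W\|_1\ls\dl\e,\label{W2}\\
\|R\|_Y\ls\dl\e^{3/2},\qquad\|R\|_1\ls\dl\e^2,\qquad\|y(1-y)\av{R_1}\|_1\ls\dl\e^3.\label{R}
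\end{gather}
Moreover, $h$ is harmonic, $h|_{y=0}=0$, $\|h\|_{C^3}\ls\dl$, and $B=W-\e\na^\perp h$ satisfies
\begin{equation}\label{B}
\|\rho B_1\|_2+\|y^{-1/4}B_2\|_2\ls\dl\e^{3/2}.
\end{equation}
\end{lemma}

Denote the linearization at the Couette flow by
\[
LU=AyU_x+Ave_1-\e^2\Delta U .
\]
For $U\in X$, the pair $(U^a+U,\,p^a+p)$ solves \eqref{ns} exactly when
\begin{equation}\label{error}
LU+\na p=-R-(W\cdot\na U+U\cdot\na W)-U\cdot\na U .
\end{equation}
Equations are understood in the sense of distributions on $\Omega$, so pressures are periodic. By incompressibility,
\begin{equation}\label{curl}
\curl LU=Ay\omega_x-\e^2\Delta\omega,\qquad\text{where }\omega=\curl U .
\end{equation}

\begin{proposition}\label{proplinear}
There is a linear map $\mathcal T:Y\to X$ such that $U=\mathcal TF$ solves $LU+\na p=F$ for some $p$, and $\|\mathcal TF\|_X\ls\|F\|_Y$.
\end{proposition}

We first record the embeddings of $X$ and then prove the coercivity on which the proposition rests.

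\subsection{Weighted inequalities}
We use Hardy's inequality \cite[Theorem 330]{HLP} in the following form. If $\gamma<1/2$ and $g$ is an absolutely continuous function on $[0,b]$ with values in a Hilbert space and $g(0)=0$, then
\begin{equation}\label{hardy}
\|y^{\gamma-1}g\|_{L^2(0,b)}\le\frac2{1-2\gamma}\|y^\gamma g'\|_{L^2(0,b)} .
\end{equation}

\begin{lemma}\label{lememb}
Every $U=(u,v)\in X$ satisfies
\begin{align}
\|y^{1/4}\tilde u\|_2+\|v/\rho\|_2+\e\|u/\rho\|_2&\ls\|U\|_X,\label{E1}\\
\|\tilde U\|_\infty+\|U_x\|_2+\|y^{-1/2}v\|_\infty&\ls\e^{-1/2}\|U\|_X,\label{E2}\\
\|y^{-3/4}u\|_\infty&\ls\e^{-1}\|U\|_X.\label{E3}
\end{align}
\end{lemma}

\begin{proof}
If $g$ vanishes at both walls, then $\|g/\rho\|_2\ls\|y^{1/4}g_y\|_2$. Indeed, apply \eqref{hardy} on $(0,\frac12)$ with $\gamma=\frac14$, and its reflection on $(\frac12,1)$ with $\gamma=0$. Since $v_y=-u_x$ and $[\tilde u]\le[u_x]$, this gives \eqref{E1}. The other bounds follow from the Cauchy--Schwarz inequality:
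\begin{gather*}
[\tilde U]^2\le2\int_0^y[\tilde U][U_y]\le2\|y^{1/4}U_x\|_2\|y^{-1/4}U_y\|_2,\qquad
\|U_x\|_2^2\le\|y^{1/4}U_x\|_2\|y^{-1/4}U_x\|_2,\\
[v]\le\int_0^y[u_x]\le y^{1/2}\|U_x\|_2,\qquad [u]\le\int_0^y[u_y]\le y^{3/4}\|y^{-1/4}u_y\|_2 .\qedhere
\end{gather*}
\end{proof}

\subsection{The coercivity estimate}
For $n\in\{0,1,2\}$ and complex-valued $\phi,\xi\in C_c^\infty(0,1)$, define
\[
b_n^\pm(\phi,\xi)=\int_0^1\phi^{(n)}\,\big(y^{\pm1/2}\,\bar\xi\,\big)^{(n)}dy .
\]
The point of the next lemma is that $b_n^\pm(\phi,\phi)$ lies in a sector of half-angle less than $\pi/4$.

\begin{lemma}\label{lemsector}
There is an absolute constant $c>0$ such that
\[
\re b_n^\pm(\phi,\phi)-|\im b_n^\pm(\phi,\phi)|\ge c\,\|y^{\pm1/4}\phi^{(n)}\|_2^2 .
\]
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Let $n\in\{1,2\}$ and $\beta=\pm\frac12$. By Fourier inversion in $\log y$, there is a Schwartz function $z$ with $\phi(y)=\int_\bR z(t)\,y^{\,n-(1+\beta)/2+it}dt$. Differentiation gives
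\begin{align*}
y^{(1+\beta)/2}\phi^{(n)}&=\int_\bR z(t)\prod_{j=1}^n\Big(j-\frac{1+\beta}2+it\Big)y^{it}dt,\\
y^{(1-\beta)/2}(y^\beta\phi)^{(n)}&=\int_\bR z(t)\prod_{j=1}^n\Big(j-\frac{1-\beta}2+it\Big)y^{it}dt .
\end{align*}
By Plancherel's theorem for the measure $dy/y$, we have $\|y^{\beta/2}\phi^{(n)}\|_2^2\ls\int|z|^2(1+t^2)^ndt$ and
\[
b_n^\pm(\phi,\phi)=2\pi\int_\bR|z|^2\prod_{j=1}^n\mu_j\,dt,\qquad
\mu_1=t^2+\frac3{16}\pm\frac{it}2,\qquad\mu_2=t^2+\frac{35}{16}\pm\frac{it}2 .
\]
Clearly $|\mu_j|\ge\frac3{16}(1+t^2)$. The inequality $t^2+r^2\ge2r|t|$ gives
\[
|\arg\mu_1|\le\arctan\frac1{\sqrt3}=\frac\pi6,\qquad|\arg\mu_2|\le\arctan\frac1{\sqrt{35}}<\frac15 .
\]
Since $\frac\pi6+\frac15<\frac\pi4$, the product $\mu=\prod_{j\le n}\mu_j$ satisfies $\re\mu-|\im\mu|\gtrsim(1+t^2)^n$. Integrating against $|z|^2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplinear}]
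We look for $U=u_0(y)e_1+\sum_{k\ne0}\na^\perp(\phi_k(y)e^{ikx})$ with $\phi_{-k}=\overline{\phi_k}$.

\emph{The zero frequency.} Let $u_0$ solve $-\e^2u_0''=\av{F_1}$ with $u_0(0)=u_0(1)=0$. For any primitive $G$ of $\av{F_1}$ we have $\e^2u_0'=\int_0^1G\,dy-G$, and therefore
\begin{equation}\label{zero}
\e\|y^{-1/4}u_0'\|_2\ls\e^{-1}\|y^{-1/4}G\|_2 .
\end{equation}

\emph{The nonzero frequencies.} Fix $k\ge1$ and write $\hat F_k=(\hat F_{k,1},\hat F_{k,2})$. By \eqref{curl}, $\phi=\phi_k$ should be a solution in $H_0^2(0,1)$ of
\begin{equation}\label{os}
\e^2(\p_y^2-k^2)^2\phi-iAky(\p_y^2-k^2)\phi=ik\hat F_{k,2}-\hat F_{k,1}' .
\end{equation}
Tested with $y^{-1/2}\bar\xi$, this equation reads $a(\phi,\xi)=\Lambda(\xi)$, where
\begin{gather*}
a=\e^2\big(b_2^-+2k^2b_1^-+k^4b_0^-\big)+iAk\big(b_1^++k^2b_0^+\big),\\
\Lambda(\xi)=\int_0^1\Big(\hat F_{k,1}\,(y^{-1/2}\bar\xi\,)'+ik\hat F_{k,2}\,y^{-1/2}\bar\xi\Big)dy .
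\end{gather*}
Let $\mathcal H\subset H_0^2(0,1)$ be the completion of $C_c^\infty(0,1)$ in the norm $\|y^{-1/4}\xi''\|_2$. By \eqref{hardy}, this norm controls $\|y^{-5/4}\xi'\|_2$ and $\|y^{-9/4}\xi\|_2$, so $a$ is continuous on $\mathcal H$. Put
\[
\mathcal E(\xi)=\|y^{1/4}(\xi',k\xi)\|_2,\qquad\mathcal D(\xi)=\|y^{-1/4}(\xi'',k\xi',k^2\xi)\|_2 .
\]
Since $(1-i)i=1+i$ and $\re((1\pm i)b)\ge\re b-|\im b|$, Lemma \ref{lemsector} gives
\[
\re\big((1-i)a(\xi,\xi)\big)\gtrsim k\,\mathcal E(\xi)^2+\e^2\mathcal D(\xi)^2 .
\]
Also $\|y^{-3/4}\xi\|_2\le4\|y^{1/4}\xi'\|_2$ by \eqref{hardy}, so that $|\Lambda(\xi)|\ls\|y^{-3/4}\hat F_k\|_2\,\mathcal E(\xi)$.

The Lax--Milgram lemma yields a unique $\phi\in\mathcal H$ with $a(\phi,\cdot)=\Lambda$. It solves \eqref{os}, because $y^{-1/2}\bar\xi$ ranges over all test functions. Taking $\xi=\phi$ and using $k\ge1$, we get
\[
k\,\mathcal E(\phi)+\e\,\mathcal D(\phi)\ls\|y^{-3/4}\hat F_k\|_2 .
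\]
Square this, multiply by $1+k^2$ and sum over $k$. Together with \eqref{zero}, this gives $\|U\|_X\ls\|F\|_Y$. Finally, $F-LU$ is curl-free and its first component has zero mean in $x$, so it is the gradient of a periodic distribution.
\end{proof}

\section{Existence and $L^\infty$ estimate for the error equation}\label{sec3}

\subsection{Existence}

\begin{proposition}\label{propexist}
If $\dl_0$ is small enough and $\dl\le\dl_0$, then \eqref{error} has a solution $U\in X$ with
\begin{equation}\label{size}
\|U\|_X\ls\dl\e^{3/2},\qquad\|\tilde U\|_\infty\ls\dl\e .
\end{equation}
\end{proposition}

\begin{proof}
We claim that, for $U=(u,v)$ and $V=(V_1,V_2)$ in $X$,
\begin{equation}\label{bil}
\|W\cdot\na U+U\cdot\na W\|_Y\ls\dl\|U\|_X,\qquad\|U\cdot\na V\|_Y\ls\e^{-3/2}\|U\|_X\|V\|_X .
\end{equation}
All three fields are divergence-free and their second components have zero mean. Hence
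\[
\av{W\cdot\na u+U\cdot\na W_1}=\p_y\av{W_2\tilde u+W_1v},\qquad\av{U\cdot\na V_1}=\p_y\av{v\tilde V_1}.
\]
By \eqref{W1},
\begin{align*}
y^{-3/4}[W\cdot\na U+U\cdot\na W]&\ls\dl\big(y^{1/4}[U_x]+\e y^{1/4}[U_y]+\e[u]/\rho+[v]/\rho\big),\\
\e^{-1}y^{-1/4}|\av{W_2\tilde u+W_1v}|&\ls\dl\big(y^{1/4}[\tilde u]+[v]/\rho\big),
\end{align*}
so the first claim follows from \eqref{E1}. The second follows from Lemma \ref{lememb} and
\begin{align*}
\|y^{-3/4}U\cdot\na V\|_2&\ls\|y^{-3/4}u\|_\infty\|V_x\|_2+\|y^{-1/2}v\|_\infty\|y^{-1/4}V_y\|_2,\\
\e^{-1}\|y^{-1/4}\av{v\tilde V_1}\|_2&\ls\e^{-1}\|y^{-1/2}v\|_\infty\|y^{1/4}\tilde V_1\|_2 .
\end{align*}

Let $\mathcal N(U)$ be the result of applying $\mathcal T$ to the right side of \eqref{error}. By Proposition \ref{proplinear}, \eqref{R} and \eqref{bil}, there is $K=K(\alpha,f)$ such that $\|\mathcal N(0)\|_X\le K\dl\e^{3/2}$ and
\[
\|\mathcal N(U)-\mathcal N(V)\|_X\le K\big(\dl+\e^{-3/2}(\|U\|_X+\|V\|_X)\big)\|U-V\|_X .
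\]
If $K(1+4K)\dl\le\frac12$, then $\mathcal N$ is a contraction of the ball $\|U\|_X\le2K\dl\e^{3/2}$ into itself. Its fixed point solves \eqref{error}, and \eqref{E2} gives the bound for $\tilde U$.
\end{proof}

\subsection{Estimate of the zero frequency}

\begin{proposition}\label{propmean}
After decreasing $\dl_0$, the solution in Proposition \ref{propexist} satisfies $\|U\|_\infty\ls\dl\e$.
\end{proposition}

\begin{proof}
Let $u_0=\av u$ and $M=\|U\|_\infty$, which is finite by Lemma \ref{lememb}. The right side of \eqref{error} equals $-R-\dv S$, where $S$ is the symmetric matrix
\[
S=W\otimes U+U\otimes W+U\otimes U .
\]

\emph{Step 1: a regularized Green function.} For $t\in[0,1]$, let $I_t$ be the closed interval of length $\e$ with left endpoint $t(1-\e)$. It contains $t$. Fix $t$ and define $g(y)$ by
\[
g''=\e^{-1}\big(\one_{I_t}-(1-t)\one_{I_0}-t\one_{I_1}\big),\qquad g(0)=g'(0)=0 .
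\]
Since $\int_0^1g''=\int_0^1yg''=0$, we have $g\in H_0^2(0,1)$, and
\begin{equation}\label{g}
|g|\le4y(1-y),\qquad|g'|\le\|g''\|_1\le2,\qquad\|g''\|_2\le2\e^{-1/2}.
\end{equation}
By \eqref{size}, the oscillation of $u_0$ on an interval of length $\e$ is at most $\e^{1/2}\|u_0'\|_2\ls\dl\e$. As $u_0(0)=u_0(1)=0$, it follows that
\begin{equation}\label{point}
\Big|u_0(t)-\int_0^1u_0g''dy\Big|\ls\dl\e .
\end{equation}

\emph{Step 2: the mean momentum equation.} The mean of the first component of \eqref{error} gives $\e^2u_0''=\av{R_1}+\p_y\av{S_{12}}$. Since $W=B+\e\na^\perp h$ and $\av{B_2}=\av v=0$,
\[
\av{S_{12}}=\av{B_1v+B_2\tilde u+\tilde uv}+\e\av{h_yv-h_xu}.
\]
Using $h_{yy}=-h_{xx}$ and $v_y=-u_x$, and integrating by parts in $x$, we find
\[
\p_y\av{h_yv-h_xu}=\av{h_xv_x-h_xu_y}=\av{h\omega_x}.
\]
Testing the mean equation with $g$ therefore gives
\begin{equation}\label{meaneq}
\e^2\int_0^1u_0g''dy=\int_0^1\av{R_1}g\,dy-\int_0^1\av{B_1v+B_2\tilde u+\tilde uv}g'dy+\frac{\e J}{2\pi},
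\qquad J=\int_\Omega gh\,\omega_x .
\end{equation}
The first term on the right is $O(\dl\e^3)$ by \eqref{R} and \eqref{g}. By \eqref{B}, \eqref{E1} and \eqref{size}, the second is at most a constant times
\[
\|\rho B_1\|_2\|v/\rho\|_2+\big(\|y^{-1/4}B_2\|_2+\|v/\rho\|_2\big)\|y^{1/4}\tilde u\|_2\ls\dl^2\e^3 .
\]

\emph{Step 3: the term $J$.} Set $\theta=gh/(Ay)$. Since $h$ vanishes at $y=0$, we have $\|h/y\|_{C^2}\ls\|h\|_{C^3}\ls\dl$. Thus $\theta\in H_0^2(\Omega)$, and by \eqref{g},
\begin{equation}\label{theta}
|\na\theta|+|\theta_{xy}|\ls\dl,\qquad\|\na^2\theta\|_{L^1(\Omega)}\ls\dl,\qquad\|\na^2\theta\|_{L^2(\Omega)}\ls\dl\e^{-1/2}.
\end{equation}
By \eqref{curl}, $Ay\omega_x=\e^2\Delta\omega-\curl(R+\dv S)$ in $H^{-2}(\Omega)$. Testing this with $\theta$ gives
\[
J=\int_\Omega\Big(\e^2\omega\Delta\theta+R\cdot\na^\perp\theta-(S_{11}-S_{22})\theta_{xy}-S_{12}(\theta_{yy}-\theta_{xx})\Big).
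\]
The first two terms are $O(\dl^2\e^2)$, because $\|\omega\|_2\ls\dl\e^{1/2}$ and $\|R\|_1\ls\dl\e^2$. In the third term we may subtract $u_0^2$ from $S_{11}$, because $\av{\theta_{xy}}=0$. By \eqref{W2}, \eqref{size} and $v=\tilde v$, what remains satisfies
\[
\|2W_1u-2W_2v+\tilde u(u+u_0)-v^2\|_1\ls\big(\|W\|_1+\|\tilde U\|_\infty\big)M\ls\dl\e M .
\]
In the fourth term, $S_{12}=W_1v+(W_2+v)u$. By \eqref{W1}, \eqref{E1} and \eqref{size},
\[
\|W_1v\|_2\ls\dl\e\|v/\rho\|_2\ls\dl^2\e^{5/2},\qquad\|(W_2+v)u\|_\infty\ls\dl\e M .
\]
Pairing these bounds with \eqref{theta}, we obtain $|J|\ls\dl^2\e(\e+M)$.

Now \eqref{point} and \eqref{meaneq} give $|u_0(t)|\ls\dl\e+\dl^2M$ uniformly in $t$. With \eqref{size}, this yields $M\ls\dl\e+\dl^2M$. The last term is absorbed for small $\dl$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
The field $U^\e=U^a+U$ is an $H^1$ solution of \eqref{ns}. It is smooth, since an $H^1$ solution of the steady two-dimensional Navier--Stokes equations is smooth in the interior and up to any smooth boundary on which its trace is smooth \cite[Section IX.5]{Ga}. We have
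\[
u^\e-Ay-u_p=(W_1-u_p)+u,\qquad v^\e=W_2+v .
\]
Each of the four terms is uniformly $O(\dl\e)$, by \eqref{W1}, \eqref{W2} and Proposition \ref{propmean}.
\end{proof}

\section{Construction of the approximate solution}\label{sec4}

Throughout this section, $\sigma=\sqrt\alpha/8$.

\subsection{The Prandtl system and its solvability}
The existence of the profile is known \cite{FGLT1,DIN}. We include a direct proof so that the paper is self-contained. For functions on $\bT\times(-\infty,0]$, set
\[
\|q\|_*=\sum_k(1+|k|)^5\sup_{\zeta\le0}e^{-2\sigma\zeta}|\hat q_k(\zeta)| .
\]

\begin{proposition}\label{propprandtl}
For small $\dl$, system \eqref{prandtl} has a solution with
\[
\|u_p\|_*+\|\p_xu_p\|_*+\|\p_\zeta u_p\|_*+\|\p_\zeta^2u_p\|_*\ls\dl,\qquad v_p=-\int_{-\infty}^\zeta\p_xu_p .
\]
\end{proposition}

\begin{proof}
With this choice of $v_p$, the equation for $q=u_p$ is
\[
Aq_x-q_{\zeta\zeta}=Q(q,q),\qquad Q(q,r)=-qr_x-q_\zeta\int_\zeta^0r_x .
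\]
Let $Z$ be the Banach space of real $C^1$ functions with finite norm $\|q\|_Z=\|q\|_*+\|q_x\|_*+\|q_\zeta\|_*$. The weight $(1+|k|)^5$ is submultiplicative and $e^{2\sigma\zeta}$ is integrable, so $\|Q(q,r)\|_*\ls\|q\|_Z\|r\|_Z$.

At first we prescribe only the nonzero frequencies of the boundary value. The problem $Aq_x-q_{\zeta\zeta}=F$, $\tilde q|_{\zeta=0}=\dl\tilde f$, has the decaying solution
\begin{gather*}
\hat q_0=-\int_{-\infty}^\zeta(\zeta-s)\hat F_0(s)\,ds,\\
\hat q_k=\dl\hat f_ke^{\lambda_k\zeta}+\frac1{2\lambda_k}\int_{-\infty}^0\big(e^{-\lambda_k|\zeta-s|}-e^{\lambda_k(\zeta+s)}\big)\hat F_k(s)\,ds\qquad(k\ne0),
\end{gather*}
where $\lambda_k^2=iAk$ and $\kappa_k:=\re\lambda_k=\sqrt{A|k|/2}\ge4\sigma$. Both exponentials in the kernel have modulus at most $e^{-\kappa_k|\zeta-s|}$, and
\[
\int_{-\infty}^0e^{-\kappa_k|\zeta-s|}e^{2\sigma s}ds\le\frac4{\kappa_k}e^{2\sigma\zeta}.
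\]
Hence $\|q\|_Z\ls\dl+\|F\|_*$. For small $\dl$, the contraction principle gives a solution $u_p$ of the nonlinear equation with $\|u_p\|_Z\ls\dl$. The equation then bounds $\|\p_\zeta^2u_p\|_*$.

It remains to check the mean of the boundary value, which we do by the argument of Batchelor and Wood \cite{Ba,Wo}. For small $\dl$ we have $A+u_p\ge A/2$. In the von Mises variable $\psi=\int_0^\zeta(A+u_p)$, the function $\mathcal U(x,\psi)=A+u_p(x,\zeta)$ satisfies
\begin{equation}\label{vm}
2\,\mathcal U_x=(\mathcal U^2)_{\psi\psi}\qquad\text{for }\psi<0 .
\end{equation}
So $\av{\mathcal U^2}$ is affine in $\psi$. It tends to $A^2$ as $\psi\to-\infty$, and therefore
\begin{equation}\label{bw}
\av{(A+u_p(\cdot,0))^2}=A^2 .
\end{equation}
The positive functions $A+u_p(\cdot,0)$ and $\alpha+\dl f$ differ by a constant, and by \eqref{Adef} and \eqref{bw} they have the same mean square. Hence they are equal.
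\end{proof}

\subsection{The approximate solution and its remainder}

\begin{proof}[Proof of Lemma \ref{lemapp}]
Define
\[
\Phi=\int_{-\infty}^\zeta u_p,\qquad h=-\sum_k\hat\Phi_k(0)\frac{\sinh ky}{\sinh k}e^{ikx},\qquad
\Psi=-h_y(x,1)\,\zeta e^{3\sigma\zeta},\qquad P=\Phi+\e\Psi,
\]
where the quotient means $y$ when $k=0$. Thus $h$ is harmonic, $h(x,0)=0$ and $h(x,1)=-\Phi(x,0)$. The term $\Psi$ will cancel the slip of $h$ at the upper wall. By Proposition \ref{propprandtl},
\begin{equation}\label{hP}
\|h\|_{C^5(\overline\Omega)}\ls\dl,\qquad[\p_x^jh]\ls\dl y,\qquad[\p_x^j\p_\zeta^n(\Phi,\Psi)]\ls\dl e^{2\sigma\zeta}\qquad(j+n\le3).
\end{equation}
Fix a smooth function $\chi$ with $\chi(s)=0$ for $s\le1$ and $\chi(s)=1$ for $s\ge2$. Put $\ell=\e^{2/3}\le\frac14$ and
\[
w=\e\,\chi(y/\ell)\big(h(x,y)+P(x,\zeta)\big),\qquad p^a=\e A(h-yh_y).
\]
Near $y=0$ we have $w=0$. At $y=1$ we have $w=0$ and $w_y=u_p(x,0)$. Hence $U^a$ has the required boundary values. We estimate $B$ and $R$ in terms of
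\[
m(y)=y\quad\text{for }y\le2\ell,\qquad m(y)=e^{\sigma\zeta}\quad\text{for }y>2\ell .
\]
Note that for $y\le\frac12$, $e^{\sigma\zeta}$ is bounded by a constant times any fixed power of $\e$.

\smallskip
\emph{The region $y\le2\ell$.} Here \eqref{hP} gives
\begin{equation}\label{wlow}
[\p_x^j\p_y^nw]\ls\dl\e\,\ell^{1-n}\,\one_{\{y\ge\ell\}}\qquad(j+n\le3).
\end{equation}
The remainder is
\[
R=AyW_x+AW_2e_1+W\cdot\na W-\e^2\Delta W+\e A\,(h_x-yh_{xy},\,-yh_{yy}).
\]
The first four terms vanish for $y<\ell$. For $\ell\le y\le2\ell$ they are $O(\dl\e\ell)$, because $\e\le\ell$ and $\e^2\ell^{-2}=\ell$. The last term is $O(\dl\e y)$. Hence $[R]\ls\dl\e m$ in this region.

\smallskip
\emph{The region $y>2\ell$.} Here $U^a=E+B$, where
\begin{equation}\label{wup}
E=Aye_1+\e\na^\perp h,\qquad B=(P_\zeta,-\e P_x)=u_pe_1+\e(\Psi_\zeta,-P_x).
\end{equation}
The field $E$ has constant vorticity $A$ and stream function $\frac12Ay^2+\e h$. Therefore $\Delta E=0$ and
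\[
E\cdot\na E=\na\big(\tfrac12|E|^2-\tfrac12A^2y^2-\e Ah\big)=\na\big(\tfrac12\e^2|\na h|^2-p^a\big).
\]
It follows that
\begin{equation}\label{Rup}
R=\tfrac12\e^2\na|\na h|^2+B\cdot\na E+(U^a\cdot\na-\e^2\Delta)B .
\end{equation}
The first term is $O(\dl\e^2)$, and its first component has zero mean. The second term equals $\e P_\zeta\na^\perp h_x-\e P_xE_y$ and is $O(\dl\e e^{2\sigma\zeta})$. For the third, we use $h_x(x,1)=v_p(x,0)$ to write
\[
U^a\cdot\na-\e^2\Delta=\mathcal P+r_1\p_x+r_2\p_\zeta-\e^2\p_x^2,
\]
where
\begin{gather*}
\mathcal P=(A+u_p)\p_x+\big(v_p-v_p(x,0)\big)\p_\zeta-\p_\zeta^2,\\
r_1=\e(A\zeta+h_y+\Psi_\zeta),\qquad r_2=h_x(x,1)-h_x(x,y)-\e\Psi_x .
\end{gather*}
We have $[r_1]+[r_2]\ls\e(1+|\zeta|)$. Also $\mathcal Pu_p=0$ by \eqref{prandtl}, so $\mathcal PB=\e\mathcal P(\Psi_\zeta,-P_x)$. By \eqref{hP}, the third term of \eqref{Rup} is thus $O(\dl\e(1+|\zeta|)e^{2\sigma\zeta})$. All these bounds hold in the norm $[\,\cdot\,]$.

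\smallskip
\emph{Conclusion.} We have shown that, for all $y\in(0,1)$,
\begin{equation}\label{Rpt}
[R]\ls\dl\e\big(m+\e\one_{\{y>2\ell\}}\big),\qquad|\av{R_1}|\ls\dl\e m .
\end{equation}
From \eqref{hP}, \eqref{wlow}, \eqref{wup} and $1-y=\e|\zeta|$ we also read off
\begin{gather*}
[W]+[W_x]+\e[W_y]\ls\dl(\e+e^{2\sigma\zeta})\one_{\{y\ge\ell\}},\qquad[W_2]\ls\dl\e y,\qquad[W_1-u_p]\ls\dl\e,\\
y(1-y)[B_1]+[B_2]\ls\dl\e m .
\end{gather*}
For $y\ge\ell$ we have $\e+e^{2\sigma\zeta}\ls\min\{y,\e/(1-y)\}$, so the first line gives \eqref{W1} and \eqref{W2}. Since $\ell^3=\e^2$,
\[
\|y^{-3/4}m\|_2\ls\ell^{3/4}+\e^{1/2}\ls\e^{1/2},\qquad\|m\|_1\ls\ell^2+\e\ls\e,\qquad\|y(1-y)m\|_1\ls\ell^3+\e^2\ls\e^2 .
\]
These bounds give \eqref{B}. Combined with \eqref{Rpt}, they give the last two estimates in \eqref{R}, as well as
\[
\|y^{-3/4}R\|_2\ls\dl\e(\e^{1/2}+\e\ell^{-1/4})\ls\dl\e^{3/2}.
\]
Finally, take the primitive $G(y)=\int_{2\ell}^y\av{R_1}$. By \eqref{Rpt}, $|G|\ls\dl\e\ell^2$ for $y\le2\ell$ and $|G|\ls\dl\e^2m$ for $y>2\ell$. Therefore
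\[
\e^{-1}\|y^{-1/4}G\|_2\ls\dl(\ell^{9/4}+\e^{3/2})\ls\dl\e^{3/2}.
\]
Hence $\|R\|_Y\ls\dl\e^{3/2}$, and the lemma is proved.
\end{proof}

\section{Appendix}

The following standard $L^1$ argument is not needed for the construction. It shows that our profile is the one in \cite{FPZ}, which is smooth, decaying and of size $O(\dl)$.

\begin{lemma}
System \eqref{prandtl} has at most one classical solution such that $\inf(A+u_p)>0$ and $u_p\to0$ uniformly in $x$ as $\zeta\to-\infty$.
\end{lemma}

\begin{proof}
Two such solutions give positive solutions $\mathcal U_1,\mathcal U_2$ of \eqref{vm}. The function $D=\mathcal U_1^2-\mathcal U_2^2$ has the sign of $\mathcal U_1-\mathcal U_2$. By convexity of the absolute value,
\[
\p_\psi^2|D|\ge(\operatorname{sgn}D)\,\p_\psi^2D=2\,\p_x|\mathcal U_1-\mathcal U_2|
\]
in the sense of distributions. So $\av{|D|}$ is a nonnegative convex function of $\psi$. It vanishes at $\psi=0$ and tends to $0$ as $\psi\to-\infty$, hence it is zero. Thus $\mathcal U_1=\mathcal U_2$. This determines $\zeta=\int_0^\psi\mathcal U^{-1}$, and so $u_p$ and $v_p$.
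\end{proof}

\end{document}
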